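\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\rank}{rank}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Brauer--Nesbitt modulo prime powers]{A Brauer--Nesbitt theorem
modulo prime powers with polynomial loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Galois representations, congruences, orders}
\subjclass[2020]{Primary: 11F80; Secondary: 11G10, 16G30}

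\begin{abstract}
We prove that two $n$-dimensional $p$-adic representations whose traces
agree modulo $p^r$ have stable lattices which are isomorphic modulo
$p^s$, where $s\ge r/(2n)^{3/2}-O(1)$. The bound is independent of the
group, and nothing is assumed about the residual representations. A loss
by a factor of at least $n$ is unavoidable. We deduce local-global
statements for the torsion of abelian varieties of any dimension, and a
H\"older estimate for simultaneous conjugation of matrices.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, the Brauer--Nesbitt theorem recovers a semisimple
representation from its characteristic polynomials. Congruences between
Hecke eigenvalues, or between numbers of points, give this information
only modulo a prime power. Carayol and Serre (\cite{carayol},
\cite{serre-local}) proved that it is enough when the residual
representation is absolutely irreducible. Otherwise the statement is
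false, even for sums of characters; a counterexample of Serre is recorded
in \cite{dgp}. In this paper we show that, for arbitrary residual
representations, it becomes true after changing the lattices and giving
up a part of the precision, and that the fraction of the precision which
survives is at least the inverse of a polynomial in the dimension.

The closest earlier results treat special situations. Katz \cite{katz}
and Ophir--Weiss \cite{ophir-weiss} study two-dimensional representations
congruent to a sum of two characters. Bella\"iche--Chenevier \cite{bc}
describe the case in which the residual representation is multiplicity
free. Bella\"iche--Chenevier--Khare--Larsen \cite{bckl} compare the
convergence of traces with that of representations, for a fixed limit. We
know of no earlier bound valid in every dimension and for all residual
representations.

Section \ref{results} contains the statements, divided according to the
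field of coefficients. Section \ref{orders} collects the facts about
orders that we need. In Section \ref{method} we show that every order is
separable up to any prescribed error, once denominators of controlled
size are allowed. The theorems are deduced from this in Section
\ref{proofs}. The last section gives examples which limit possible
improvements.

\section{Results}
\label{results}

\begin{notation}
We fix $n\ge1$ and put
\[
c=c(n)=\lfloor(2n)^{3/2}\rfloor .
\]
The letter $G$ denotes an arbitrary group. If $K$ is a valued field with
valuation ring $\OO$, a \emph{lattice} in a finite dimensional $K$-vector
space is a finitely generated $\OO$-submodule which spans it. The norm
$\|x\|$ of a matrix over a local field is the largest absolute value of
its entries.
\end{notation}

\subsection{Coefficients in a $p$-adic field}
Let $E$ be a finite extension of $\Q_p$, with ring of integers $\OO_E$
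and uniformizer $\varpi$.

\begin{thm}
\label{main}
There is a constant $r_0=r_0(n,E)$ with the following property. Let
$\rho,\rho':G\to\GL_n(\OO_E)$ be representations such that
\[
\Tr\rho(\gamma)\equiv\Tr\rho'(\gamma)\pmod{\varpi^r}
\qquad\text{for all }\gamma\in G,
\]
and let $s\ge0$ be an integer with $r\ge cs+r_0$. Then there are lattices
$M,M'\subset E^n$, stable under $\rho$ and $\rho'$ respectively, such
that $M/\varpi^sM$ and $M'/\varpi^sM'$ are isomorphic $\OO_E[G]$-modules.
\end{thm}

The same method detects a single constituent.

\begin{thm}
\label{fixed}
There is a constant $r_1=r_1(n,E)$ with the following property. Let
$\rho:G\to\GL_n(\OO_E)$ be a representation such that
\begin{equation}
\label{augmentation}
\det\rho(a)\equiv0\pmod{\varpi^r}
\quad\text{for all $a$ in the augmentation ideal of $\OO_E[G]$},
\end{equation}
and let $s\ge0$ be an integer with $r\ge ncs+r_1$. Then there are a stable
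lattice $M\subset E^n$ and a vector of $M\smallsetminus\varpi M$ whose
class in $M/\varpi^sM$ is fixed by $G$.
\end{thm}

Conversely, the conclusion with $s=r$ implies \eqref{augmentation}.

For an abelian variety $A$ over a number field, write $a_\p(A)$ for the
trace of Frobenius at a prime $\p$ of good reduction.

\begin{cor}
\label{abelian}
Let $A$ and $B$ be abelian varieties of dimension $g$ over a number field
$L$. Take $n=2g$ and $E=\Q_p$, so that $c\le8g^{3/2}$, and assume that
$r\ge cs+r_0$ in \emph{(1)} and \emph{(2)}.
\begin{enumerate}
\item If $a_\p(A)\equiv a_\p(B)\pmod{p^r}$ for a set of primes of density
one, then there are $A'$ and $B'$, isogenous over $L$ to $A$ and $B$, such
that $A'[p^s]\simeq B'[p^s]$ as Galois modules.
\item If $a_\p(A)\equiv g(1+N\p)\pmod{p^r}$ for a set of primes of density
one, then some $A'$ isogenous to $A$ over $L$ has
$A'[p^s]\simeq(\Z/p^s\Z)^g\times\mu_{p^s}^g$.
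\item If the Tate module $T_p(A)$ satisfies \eqref{augmentation} and
$r\ge ncs+r_1$, then some $A'$ isogenous to $A$ over $L$ has an
$L$-rational point of order $p^s$.
\end{enumerate}
\end{cor}

\begin{remark}
Imposing \eqref{augmentation} only on the elements $\gamma-1$ amounts to
asking that $p^r$ divide the number of points of almost every reduction
of $A$. Katz \cite{katz} proved that for elliptic curves this is explained
by rational torsion in the isogeny class, and that in dimension at least
three it need not be. See \cite{cullinan-yelton} for surfaces.
\end{remark}

\subsection{Coefficients in an algebraically closed field}
If extension of scalars is allowed, all the constants are explicit.

\begin{thm}
\label{closed}
Let $K$ be an algebraically closed field with a valuation $v$ and
valuation ring $\OO$, and let $0\ne\delta\in\OO$. Let
$\rho,\rho':G\to\GL_n(\OO)$ be representations such that the pairs
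$(\rho(\gamma),\rho'(\gamma))$ span a finitely generated $\OO$-module.
Suppose that one of the following holds:
\begin{enumerate}
\item $v(\Tr\rho(\gamma)-\Tr\rho'(\gamma))>
c\,v(\delta)+\max_{1\le j\le n}v(j)$ for all $\gamma\in G$;
\item for all $\gamma\in G$, every coefficient of
$\det(X-\rho(\gamma))-\det(X-\rho'(\gamma))$ has valuation greater than
$nc\,v(\delta)$.
\end{enumerate}
Then there are stable lattices $M$ and $M'$ with
$M/\delta M\simeq M'/\delta M'$ as $\OO[G]$-modules.
\end{thm}

\begin{remark}
Take $K=\overline\Q_p$ with $v(p)=1$. The finiteness assumption holds for
representations defined over a finite extension of $\Q_p$. A congruence of
traces modulo $p^r$ then gives an isomorphism modulo $\delta$ whenever
\[
v(\delta)<\frac{r-\lfloor\log_pn\rfloor}{c}.
\]
Condition (2) can be used in every characteristic.
\end{remark}

\subsection{Tuples of matrices over a local field}
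In characteristic zero, traces of words separate the closed orbits of
tuples of matrices under simultaneous conjugation (see \cite{procesi}).
The next result is a quantitative form of this fact. It includes real and
complex matrices.

\begin{thm}
\label{holder}
Let $F$ be a local field of characteristic zero. There is a constant
$C=C(n,F)$ with the following property. Let $(x_i)$ and $(x_i')$ be
families in $M_n(F)$, indexed by the same set, all of whose members have
norm at most $1$. Let $0<\varepsilon\le1$, and suppose that
\[
|\Tr w(x)-\Tr w(x')|\le\varepsilon
\]
for all words $w$ of length at most $c$. Then there are
$g,g'\in\GL_n(F)$ such that, for all $i$,
\[
\|gx_ig^{-1}\|\le C
\qquad\text{and}\qquad
\|gx_ig^{-1}-g'x_i'g'^{-1}\|\le C\varepsilon^{1/c}.
\]
\end{thm}

\begin{remark}
We do not determine the best constant that can replace $c$ in Theorem
\ref{main}. By Section \ref{lower} it lies between $n$ and $(2n)^{3/2}$.
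The constants $r_0$, $r_1$ and $C$ come from a compactness argument, and
we give no explicit values for them.
\end{remark}

\section{Orders over valuation rings}
\label{orders}

Let $K$ be a field with a valuation $v$, of arbitrary rank. Let $\OO$ be
its valuation ring, $\m$ the maximal ideal and $k$ the residue field. In
this section and the next we assume that we are in one of two cases:
\begin{itemize}
\item[(A)] $K$ is algebraically closed;
\item[(B)] $K$ is henselian, its value group is divisible, and $k$ has
characteristic zero.
\end{itemize}
In both cases $\OO$ is henselian, $k$ is perfect, and $v$ extends uniquely
to $\overline K$ without enlarging the value group, which is divisible.

Fix a $K$-vector space $W$ with $1\le\dim W\le2n$ and a $K$-subalgebra
$B\subset\End(W)$ with $\dim B\le2n^2$. All subalgebras contain $1$.

\begin{defi}
An \emph{order} is an $\OO$-subalgebra $\Lambda$ of $B$ which is finitely
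generated as an $\OO$-module. It need not span $B$. We write $J(\Lambda)$
for the inverse image in $\Lambda$ of the radical of $\Lambda/\m\Lambda$.
An order $S$ is \emph{separable} if $S/\m S$ is semisimple. A separable
order $S\subset\Lambda$ is \emph{inertial} in $\Lambda$ if
$\Lambda=S+J(\Lambda)$.
\end{defi}

An order $\Lambda$ is free over $\OO$ and stabilizes a lattice, so its
elements have characteristic polynomial in $\OO[X]$. Each element of
$J(\Lambda)$ has a power in $\mu\Lambda$ for some $\mu\in\m$. Hence its
eigenvalues have positive valuation.

\subsection{Separable orders}
We use the following standard facts (see \cite{azumaya} and
\cite{demeyer-ingraham}). Since $k$ is perfect, a separable order $S$ is a
separable $\OO$-algebra. Thus there are $a_i,b_i\in S$ with
\begin{equation}
\label{sep}
\sum_ia_ib_i=1,\qquad
\sum_i\sigma a_i\otimes b_i=\sum_ia_i\otimes b_i\sigma
\quad(\sigma\in S).
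\end{equation}
Its Hochschild cohomology vanishes in positive degrees, and an $S$-module
which is free over $\OO$ is projective over $S$. Since $\OO$ is henselian,
idempotents of $S/\m S$ lift to $S$. In case (A), $S$ is a product of
matrix algebras over $\OO$. Finally, Azumaya's form of Wedderburn's
principal theorem (\cite{azumaya}, Theorem 33) says that every order
contains an inertial order.

\begin{lemma}
\label{inertial}
Let $S\subset\Lambda$ be orders, with $S$ separable. If $S$ is not
inertial in $\Lambda$, it is contained in a separable suborder of
$\Lambda$ of larger rank.
\end{lemma}

\begin{proof}
The kernel of $S/\m S\to\Lambda/J(\Lambda)$ is generated by an idempotent.
This lifts to an idempotent of $S$ lying in $J(\Lambda)$, which must be
zero. So the map is injective, and
$\rank S\le\dim_k\Lambda/J(\Lambda)$, with equality exactly when $S$ is
inertial. It remains to put $S$ inside an inertial order.

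Let $S_1$ be inertial in $\Lambda$. The algebra homomorphisms from $S$ to
$S_1$ are parametrized by an affine $\OO$-scheme of finite presentation.
It is formally smooth, because the obstructions to lifting lie in the
second Hochschild cohomology of $S$. By Hensel's lemma, the map
$S/\m S\to\Lambda/J(\Lambda)=S_1/\m S_1$ lifts to a homomorphism
$\phi:S\to S_1$. Put $u=\sum\phi(a_i)b_i$. By \eqref{sep} we have
$u\in1+J(\Lambda)\subset\Lambda^\times$ and $\phi(\sigma)u=u\sigma$ for
all $\sigma\in S$. Therefore $S\subset u^{-1}S_1u$.
\end{proof}

\subsection{Generating an order}
Shirshov's theorem (\cite{rowen}, Section 4.2) says the following. If a
finitely generated algebra over a commutative ring satisfies a monic
multilinear identity of degree $d$, and all words of length at most $d$ in
the generators are integral, then the algebra is a finitely generated
module. By the Amitsur--Levitzki theorem, $B$ satisfies such an identity
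of degree $4n$.

For $x_1,\dots,x_m\in B$ define
\[
\theta(x_1,\dots,x_m)=\min_{w,\alpha}\frac{v(\alpha)}{|w|},
\]
where $w$ runs over the words of length $1\le|w|\le4n$ and $\alpha$ over
the eigenvalues of $w(x)$. It is either $\infty$ or an element of the
value group. It plays the role of the joint spectral radius (compare
\cite{breuillard}).

\begin{lemma}
\label{radius}
If $\mu\in K^\times$ and $v(\mu)\le\theta(x_1,\dots,x_m)$, then the
$\OO$-algebra generated by the $\mu^{-1}x_i$ is an order. If equality
holds, some nonempty word in the $\mu^{-1}x_i$ has an eigenvalue of
valuation zero.
\end{lemma}

\begin{proof}
The words of length at most $4n$ in the $\mu^{-1}x_i$ have characteristic
polynomial in $\OO[X]$, so Shirshov's theorem applies. For the second
assertion take a word which attains the minimum.
\end{proof}

The next lemma is the source of the constant $c$. It is essentially
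Pappacena's bound for the length of an algebra \cite{pappacena}, applied
modulo $\m$. We include the argument.

\begin{lemma}
\label{length}
If an order $\Lambda$ is generated as an $\OO$-algebra by
$y_1,\dots,y_m$, then it is spanned over $\OO$ by the words of length at
most $c$ in the $y_i$.
\end{lemma}

\begin{proof}
By Nakayama's lemma we may work in $\Lambda/\m\Lambda$. This algebra has
dimension at most $2n^2$, and each of its elements is a root of a monic
polynomial of degree $e=2n$. Order the words first by length and then
lexicographically. Call a word \emph{reduced} if its value is not a linear
combination of the values of smaller words. The reduced words give a
basis. Factors of reduced words are reduced, and the $e$-th power of a
nonempty word is not reduced.

Let $w$ be a reduced word of length $\ell$, and let $0\le j\le\ell$.
Suppose that a factor of length $j$ occurs in $w$ at two positions at
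distance $q$, with $0<q\le j/(e-1)$. Then $w$ has a factor of period $q$
and length $j+q\ge eq$, which begins with an $e$-th power. This is
impossible. Hence $w$ has at least
$1+\min(\ell-j,\lfloor j/(e-1)\rfloor)$ distinct factors of length $j$.
Counting all the factors, we get
\[
2n^2\ge\sum_{j=0}^{\ell}
\Bigl(1+\min\Bigl(\ell-j,\Bigl\lfloor\frac j{e-1}\Bigr\rfloor\Bigr)\Bigr)
\ge\int_0^\ell\min\Bigl(\ell-t,\frac t{e-1}\Bigr)\,dt=\frac{\ell^2}{2e}.
\]
Thus $\ell^2\le8n^3$, that is, $\ell\le c$.
\end{proof}

\section{The rescaling method}
\label{method}

The purpose of this section is to prove the following statement.

\begin{prop}
\label{structure}
For every order $\Lambda_0$ and every nonzero $\delta\in\OO$ there are
orders $S\subset\Lambda$, with $S$ separable, such that
\[
\Lambda_0\subset S+\delta\Lambda
\qquad\text{and}\qquad
\delta^c\Lambda\subset\Lambda_0 .
\]
\end{prop}

The basic step is to divide a deviation by its exact size and reduce
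modulo $\m$, a device due to Faltings and Serre \cite{serre-cours}. Here
it is applied to the deviation of an order from an inertial suborder. The
step may be needed many times, since the new order can again be
residually degenerate. No approximation is made along the way, so the
losses of the successive steps add up instead of multiplying.

We first need a good way of measuring the deviation.

\begin{lemma}
\label{complement}
Let $S$ be inertial in $\Lambda$. There is an $S$-subbimodule
$I\subset\Lambda$, finitely generated over $\OO$, such that $\Lambda=S+I$
and the following holds. If $\mu\in K^\times$, and $\Lambda'$ is an order
which contains $\mu^{-1}I$ and in which $S$ is inertial, then
$\mu^{-1}I\subset J(\Lambda')$.
\end{lemma}

The proof depends on the case.

\subsection{First case: $K$ is algebraically closed}
Write $S=\prod_iM_{d_i}(\OO)$, and let $e_i$ be the first diagonal matrix
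unit of the $i$-th factor. Then $\Lambda=\sum_{i,j}Se_i\Lambda e_jS$.
Choose a finite set of $\OO$-generators of each $e_i\Lambda e_j$. When
$i=j$, replace each generator $x$ by $x-\alpha e_i$, where $\alpha\in\OO$
is an eigenvalue of $x$ on $e_iW$. Let $I$ be the $S$-bimodule generated
by the resulting elements. Then $\Lambda=S+I$.

Let $\mu$ and $\Lambda'$ be as in the lemma, and let $x\in e_i\Lambda e_j$
be one of the generators of $I$. Since $\Lambda'=S+J(\Lambda')$, we have
\[
\mu^{-1}x\in e_iSe_j+e_iJ(\Lambda')e_j .
\]
If $i\ne j$ then $e_iSe_j=0$, and $\mu^{-1}x\in J(\Lambda')$. If $i=j$,
write $\mu^{-1}x=\beta e_i+y$ with $\beta\in\OO$ and
$y\in e_iJ(\Lambda')e_i$. As $x$ is singular on $e_iW$, the element
$-\beta$ is an eigenvalue of $y$. So $\beta\in\m$, and again
$\mu^{-1}x\in J(\Lambda')$. Since $J(\Lambda')$ is an $S$-bimodule, it
contains $\mu^{-1}I$.

\subsection{Second case: the residue field has characteristic zero}
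Consider the form $(x,y)\mapsto\Tr_W(xy)$. Its restriction to $S$ is
unimodular. Indeed, its kernel on $S/\m S$ is an ideal, hence is generated
by an idempotent. An idempotent lift to $S$ has trace in $\m$, and this
trace is its rank, so the lift is zero.

Let $I$ be the orthogonal complement of $S$ in $\Lambda$. It is an
$S$-bimodule, and $\Lambda=S\oplus I$. Given $\mu$ and $\Lambda'$ as in
the lemma and $x\in I$, write $\mu^{-1}x=\sigma+y$ with $\sigma\in S$ and
$y\in J(\Lambda')$. For every $\tau\in S$ we have
\[
\Tr_W(\sigma\tau)=-\Tr_W(y\tau)\in\m .
\]
Hence $\sigma\in\m S$ and $\mu^{-1}x\in J(\Lambda')$. This completes the
proof of Lemma \ref{complement}.\qed

\subsection{Proof of Proposition \ref{structure}}
Call a triple $(S,\Lambda,\eta)$ \emph{admissible} if $S\subset\Lambda$
are orders, $S$ is separable, $\eta\in\OO$ divides $\delta$, and
\[
\Lambda_0\subset S+\eta\Lambda,\qquad \eta^c\Lambda\subset\Lambda_0 .
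\]
The triple $(\OO,\Lambda_0,1)$ is admissible. Choose an admissible triple
$(S,\Lambda,\eta)$ with $S$ of the largest possible rank. By Lemma
\ref{inertial},
\begin{equation}
\label{maximal}
S\text{ is inertial in }\Lambda'
\text{ whenever }(S,\Lambda',\eta')\text{ is admissible.}
\end{equation}
In particular $S$ is inertial in $\Lambda$. Take $I$ as in Lemma
\ref{complement}, with $\OO$-generators $x_1,\dots,x_m$, and put
$\theta=\theta(x_1,\dots,x_m)$. (If $I=0$, take $x_1=0$.) We have
$\theta\ge0$, because $I\subset\Lambda$. Define $\mu\in\OO$ as follows:
\begin{itemize}
\item if $\theta\ge v(\delta/\eta)$, let $\mu=\delta/\eta$;
\item if $\theta<v(\delta/\eta)$, let $\mu$ be any element of valuation
$\theta$.
\end{itemize}

Let $\Lambda'$ be the $\OO$-algebra generated by $Y=S+\mu^{-1}I$. Since
$I$ is an $S$-bimodule,
\[
\Lambda'=S+\sum_{j\ge1}(\mu^{-1}I)^j,
\]
and this is an order by Lemma \ref{radius}. We have
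$\Lambda=S+I\subset S+\mu\Lambda'$. As $1\in Y$, Lemma \ref{length} gives
$\Lambda'=Y^c$. As $\mu Y\subset\Lambda$, it follows that
$\mu^c\Lambda'\subset\Lambda$. Therefore
\[
\Lambda_0\subset S+\eta\mu\Lambda'
\qquad\text{and}\qquad
(\eta\mu)^c\Lambda'\subset\eta^c\Lambda\subset\Lambda_0 ,
\]
so $(S,\Lambda',\eta\mu)$ is admissible.

By \eqref{maximal} and Lemma \ref{complement}, $\mu^{-1}I$ is contained in
$J(\Lambda')$. Thus all the eigenvalues of all nonempty words in the
$\mu^{-1}x_i$ have positive valuation. By Lemma \ref{radius},
$v(\mu)\ne\theta$. So $\mu=\delta/\eta$, and the orders
$S\subset\Lambda'$ have the required properties.\qed

\section{Proof of the Theorems}
\label{proofs}

We begin with two consequences of Proposition \ref{structure}. In both of
them $K$ satisfies (A) or (B), $\delta$ is a nonzero element of $\OO$, and
$V$, $V'$ are $K$-vector spaces of dimension $n$.

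\begin{prop}
\label{compare}
Let $\Lambda_0\subset\End(V)\times\End(V')$ be an order. Suppose that one
of the following holds:
\begin{enumerate}
\item $v(\Tr_Va-\Tr_{V'}a)>c\,v(\delta)+\max_{1\le j\le n}v(j)$ for all
$a\in\Lambda_0$;
\item for all $a\in\Lambda_0$, every coefficient of
$\det_V(X-a)-\det_{V'}(X-a)$ has valuation greater than $nc\,v(\delta)$.
\end{enumerate}
Then there are $\Lambda_0$-stable lattices $M\subset V$ and $M'\subset V'$
with $M/\delta M\simeq M'/\delta M'$ as $\Lambda_0$-modules.
\end{prop}

\begin{proof}
Apply Proposition \ref{structure} with $W=V\oplus V'$ and
$B=\End(V)\times\End(V')$. Choose $\Lambda$-stable lattices $M\subset V$
and $M'\subset V'$.

Let $e\in S$ be an idempotent, so that $\delta^ce\in\Lambda_0$. We claim
that $\dim eV=\dim eV'$. Under (1), the integer $j=\dim eV-\dim eV'$
satisfies $|j|\le n$ and $v(j)>\max_{1\le i\le n}v(i)$, so it is zero.
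Under (2), note that the coefficient of $X^{n-i}$ in the characteristic
polynomial of $\delta^ce$ is $\delta^{ci}$ times that of $e$. So the
characteristic polynomials of $e$ on $V$ and on $V'$ agree modulo $\m$,
and the claim follows by comparing the multiplicities of the root $1$.

The algebra $S/\m S$ is semisimple and its idempotents lift to $S$. Hence
the claim shows that $M/\m M\simeq M'/\m M'$ as $S$-modules. Since $M$ is
projective over $S$, this isomorphism lifts to an $S$-linear map
$u:M\to M'$, which is an isomorphism by Nakayama's lemma. Finally, write
$a\in\Lambda_0$ as $\sigma+\delta b$ with $\sigma\in S$ and $b\in\Lambda$.
Then $ua-au=\delta(ub-bu)$ maps $M$ into $\delta M'$.
\end{proof}

\begin{prop}
\label{vector}
Let $\Lambda_0\subset\End(V)\times K$ be an order, and let $\chi$ be the
second projection. Suppose that $v(\det_Va)>nc\,v(\delta)$ for all
$a\in\Lambda_0$ with $\chi(a)=0$. Then there are a $\Lambda_0$-stable
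lattice $M\subset V$ and a vector $z\in M\smallsetminus\m M$ such that
$az\equiv\chi(a)z\pmod{\delta M}$ for all $a\in\Lambda_0$.
\end{prop}

\begin{proof}
Apply Proposition \ref{structure} with $W=V\oplus K$ and
$B=\End(V)\times K$, and choose a $\Lambda$-stable lattice $M\subset V$.
Note that $\chi(\Lambda)\subset\OO$. With the notation of \eqref{sep}, put
$e=\sum a_i\chi(b_i)\in S$. Then $\chi(e)=1$ and $\sigma e=\chi(\sigma)e$
for all $\sigma\in S$. In particular $e$ is an idempotent.

The element $\delta^c(1-e)$ lies in $\Lambda_0$ and is killed by $\chi$.
If $eV=0$, its determinant on $V$ is $\delta^{nc}$, contrary to the
hypothesis. So $eM$ is a nonzero direct summand of the $\OO$-module $M$,
and we can take $z\in eM\smallsetminus\m M$. For $a=\sigma+\delta b$ as
above, $az\equiv\chi(\sigma)z\equiv\chi(a)z\pmod{\delta M}$.
\end{proof}

\subsection{Coefficients in an algebraically closed field}
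To prove Theorem \ref{closed}, let $\Lambda_0$ be the $\OO$-span of the
pairs $(\rho(\gamma),\rho'(\gamma))$. It is an order. Condition (1) passes
from $G$ to $\Lambda_0$ by linearity. Condition (2) does so by Amitsur's
formula \cite{amitsur}: the coefficients of the characteristic polynomial
of $\sum t_ix_i$ are universal polynomials over $\Z$ in the $t_i$ and in
the coefficients of the characteristic polynomials of words in the $x_i$.
Now apply Proposition \ref{compare}.\qed

\subsection{Tuples of matrices over a local field}
\label{ultra}
Let $F$ be a local field of characteristic zero. Fix a nonprincipal
ultrafilter on the positive integers; ``for almost all $j$'' will refer to
it. Let $K$ be the ultrapower of $F$, and let $\OO\subset K$ be the ring
of classes of bounded sequences. It is a valuation ring, and $\m$ consists
of the sequences which tend to zero along the ultrafilter.

This field satisfies (B). Its residue field is $F$, by local compactness.
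It is henselian, because a simple root of a polynomial over $F$ persists
and varies continuously under small changes of the coefficients. Its value
group is divisible, because for each $d\ge1$ every element of $F^\times$
is a $d$-th power times an element of a fixed compact subset of
$F^\times$.

We now prove Theorem \ref{holder}. Among the pairs $(x_i,x_i')$ choose a
basis of their span whose determinant, in fixed coordinates on that span,
has at least half the supremum of the possible absolute values. By
Cramer's rule, every pair is a linear combination of the chosen ones with
coefficients of absolute value at most $2$. So, at the cost of increasing
$C$, it suffices to treat families with $2n^2$ members, some of which may
be zero.

Suppose that the statement fails for $C=j$, for every positive integer
$j$. Choose counterexamples $(x_{i,j})$, $(x'_{i,j})$, $\varepsilon_j$.
Then $j\varepsilon_j^{1/c}<2$, since otherwise $g=g'=1$ would do. Choose
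$\delta_j\in F^\times$ such that $|\delta_j|$ is within a fixed factor of
$j^{1/2}\varepsilon_j^{1/c}$. These data define $x_i,x_i'\in M_n(\OO)$ and
a nonzero $\delta\in\OO$.

By Lemmas \ref{radius} and \ref{length}, the pairs $(x_i,x_i')$ generate
an order $\Lambda_0$, which is spanned by the words of length at most $c$.
Since $\varepsilon_j/|\delta_j|^c$ tends to zero and nonzero integers are
units of $\OO$, condition (1) of Proposition \ref{compare} holds. Choose
bases of $M$ and $M'$ which correspond modulo $\delta$. We obtain
$g,g'\in\GL_n(K)$ with
\[
gx_ig^{-1}\in M_n(\OO),\qquad
gx_ig^{-1}-g'x_i'g'^{-1}\in\delta M_n(\OO).
\]
This means that there is a constant $C_0$ such that, for almost all $j$
and all $i$,
\[
\|g_jx_{i,j}g_j^{-1}\|\le C_0,\qquad
\|g_jx_{i,j}g_j^{-1}-g_j'x'_{i,j}g_j'^{-1}\|
\le C_0j^{1/2}\varepsilon_j^{1/c}.
\]
For large $j$ this contradicts the choice of the counterexamples.\qed

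\subsection{Coefficients in a $p$-adic field}

\begin{proof}[Proof of Theorem \ref{main}]
Choose an integer $h\ge0$ with $C(n,E)\le|\varpi|^{-h}$, and put
$r_0=2hc$. Apply Theorem \ref{holder} to the families $(\rho(\gamma))$ and
$(\rho'(\gamma))$, with $\varepsilon=|\varpi|^r$. Since $r/c\ge s+2h$,
after conjugating the two representations we have
\[
\rho(\gamma)\in\varpi^{-h}M_n(\OO_E),\qquad
\rho(\gamma)-\rho'(\gamma)\in\varpi^{s+h}M_n(\OO_E)
\]
for all $\gamma$. Let $M=\sum_\gamma\rho(\gamma)\OO_E^n$. It is stable
under $\rho$ and lies between $\OO_E^n$ and $\varpi^{-h}\OO_E^n$. Hence
\[
(\rho(\gamma)-\rho'(\gamma))M\subset\varpi^s\OO_E^n\subset\varpi^sM .
\]
So $M$ is also stable under $\rho'$, and the two actions on $M/\varpi^sM$
agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Suppose that there are counterexamples $(G_j,\rho_j,r_j,s_j)$ with
$r_j\ge ncs_j+j$. Let $K$ and $\OO$ be as in Section \ref{ultra}, with
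$F=E$. Let $\Lambda^{(j)}\subset M_n(\OO_E)\times\OO_E$ be the
$\OO_E$-span of the pairs $(\rho_j(\gamma),1)$. Choose a basis of it which
consists of $1$ and a basis of the kernel of the second projection. The
rank is the same for almost all $j$, and the structure constants lie in
$\OO_E$. So these bases define an $\OO$-basis of an order
$\Lambda_0\subset M_n(K)\times K$.

Put $t_j=\lfloor j/(2nc)\rfloor$ and $\delta=(\varpi^{s_j+t_j})_j$. Let
$a\in\Lambda_0$ satisfy $\chi(a)=0$. After multiplication by a fixed power
of $\varpi$, which is a unit of $\OO$, it is represented by a sequence of
images of elements of the augmentation ideals. Since $r_j-nc(s_j+t_j)$
tends to infinity, \eqref{augmentation} gives
$v(\det_Va)>nc\,v(\delta)$.

Apply Proposition \ref{vector}, and choose a basis of $M$ starting with
$z$. Each $(\rho_j(\gamma),1)$ is an $\OO_E$-linear combination of the
chosen basis of $\Lambda^{(j)}$. Hence there is an integer $h\ge0$ such
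that, for almost all $j$ and after conjugating $\rho_j$,
\[
\rho_j(\gamma)\in\varpi^{-h}M_n(\OO_E),\qquad
(\rho_j(\gamma)-1)z_0\in\varpi^{s_j+t_j-h}\OO_E^n
\]
for all $\gamma\in G_j$. Here $z_0$ is the first standard basis vector.

The stable lattice $M_j=\sum_\gamma\rho_j(\gamma)\OO_E^n$ lies between
$\OO_E^n$ and $\varpi^{-h}\OO_E^n$. So $z_0=\varpi^{h_j}z_j$ with
$0\le h_j\le h$ and $z_j\in M_j\smallsetminus\varpi M_j$. The vector $z_j$
is fixed modulo $\varpi^{s_j+t_j-2h}M_j$. This is a contradiction as soon
as $t_j\ge2h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
By Chebotarev's density theorem, the congruences in (1) and (2) give
congruences of traces on the whole absolute Galois group of $L$. Every
Galois stable lattice in $T_p(A)\otimes\Q_p$ is isomorphic to the Tate
module of an abelian variety isogenous to $A$ over $L$. So (1) follows from
Theorem \ref{main} applied to $T_p(A)$ and $T_p(B)$, and (2) from the same
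theorem applied to $T_p(A)$ and $\Z_p^g\oplus\Z_p(1)^g$, provided that we
identify the reduction of the second lattice. We do this now.

The elements $\gamma$ of the Galois group act on
$V'=\Q_p^g\oplus\Q_p(1)^g$ through the cyclotomic character $\omega$, as
$1+(\omega(\gamma)-1)P$, where $P$ is the projection onto $\Q_p(1)^g$. A
stable lattice need not be stable under $P$. It is, however, a module over
the ring $R=\Z_p+p^aP\Z_p$, where $p^a\Z_p$ is the ideal generated by the
$\omega(\gamma)-1$. Thus, if $M'$ is a stable lattice, the split lattice
$M'_1=M'+PM'$ satisfies $M'\subset M'_1\subset p^{-a}M'$. An isomorphism
$M/p^{s+a}M\simeq M'/p^{s+a}M'$ carries $p^aM'_1$ to a stable lattice
$p^aM_1$ lying between $p^aM$ and $M$, and it induces
$M_1/p^sM_1\simeq M'_1/p^sM'_1\simeq(\Z/p^s\Z)^g\times\mu_{p^s}^g$. So (2)
holds with $r_0$ replaced by $r_0+ca$, where $p^a$ is the number of
$p$-power roots of unity in $L$; this is the value of $r_0$ to be used in
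that part of the statement.

Part (3) follows from Theorem \ref{fixed}.
\end{proof}

\section{Examples}

\subsection{The loss is at least linear in the dimension}
\label{lower}
Let $P$ be the permutation matrix of an $n$-cycle and let $a\ge1$. Take
$G=\Z$, let $\rho(m)=(1+\varpi^aP)^m$, and let $\rho'$ be trivial. Since
$\Tr P^i=0$ for $0<i<n$, the binomial series gives
\[
\Tr\rho(m)\equiv n=\Tr\rho'(m)\pmod{\varpi^{an}} .
\]
If $G$ acts trivially on $M/\varpi^sM$ for a $\rho$-stable lattice $M$,
then $\varpi^{a-s}P$ preserves $M$. Its eigenvalues are then integral, so
$s\le a$. Letting $a$ grow, we see that $c$ cannot be replaced in Theorem
\ref{main} by any number smaller than $n$, whatever the value of $r_0$.

\subsection{The additive term}
This is a variant of Serre's example in \cite{dgp}. Let $n=p^j$, let
$K=\overline\Q_p$ with $v(p)=1$, and let $\mu$ have small positive
valuation. Take $G=\Z$, let $\rho(m)$ be the scalar matrix $(1+\mu)^m$,
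and let $\rho'$ be trivial. The differences of the traces have valuation
greater than $j$. But no stable lattices are isomorphic modulo $\delta$ if
$v(\delta)>v(\mu)$. Since $v(\mu)$ and $v(\delta)$ can be arbitrarily
small, the term $\max_{1\le i\le n}v(i)=j$ in Theorem \ref{closed}(1)
cannot be lowered.

\subsection{The whole augmentation ideal is needed}
As in Katz's counterexamples \cite{katz}, let $G=\SO_3(\Z_p)$ act on
$\Q_p^3$. Then $\det(\gamma-1)=0$ for all $\gamma\in G$. The representation
is absolutely irreducible, so the image of the augmentation ideal spans
$M_3(\Q_p)$ and contains a scalar $p^h$. Hence a vector of
$M\smallsetminus pM$ can be fixed modulo $p^sM$ only when $s\le h$, for any
stable lattice $M$. So Theorem \ref{fixed} fails, with any loss of
precision, if \eqref{augmentation} is assumed only for the elements
$\gamma-1$.

\end{document}
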